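\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\BX}{\mathbf X}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\W}{W_{\alpha,\beta}}

\title{A short proof of the Lacaux--Samorodnitsky limit theorem\\
for random sup measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lacaux and Samorodnitsky showed that the maxima of a symmetric stable
sequence driven by a null recurrent Markov chain converge to a random sup
measure built from the range of a stable subordinator. We give a short
proof of their theorem under its original hypotheses. Each of the two
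steps removes the largest term from a sum. A LePage series without its
largest term has a tail of order at most $u^{-2\alpha}$, so a union bound
replaces the stable sequence by a max-stable one. A finite sum without its
largest term is a monotone function of the summands, so a lower bound
obtained from Fatou's lemma supplies its own matching upper bound. No path
space topology and no convergence of random closed sets is needed.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\BX=(X_1,X_2,\ldots)$ be a stationary sequence. Both the sizes and
the positions of its large values are recorded by the random sup measures
\begin{equation}\label{e:Mn}
M_n(|\BX|)(B)=\max_{k\ge1:\ k/n\in B}|X_k|,\qquad B\subseteq[0,\infty),
\end{equation}
where $\max\varnothing=0$. Their possible scaling limits were
characterized in \cite{OTV}. Finding the limit for a given long memory
sequence is a separate problem.

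A basic example is the symmetric $\alpha$-stable (S$\alpha$S) sequence
driven by a null recurrent Markov chain, whose memory is governed by a
parameter $0<\beta<1$. For $\beta>1/2$ its partial maxima have a
Fr\'echet limit \cite{S04}. As a process they converge to a multiple of
$(Z_\alpha(t^\beta),\,t\ge0)$, where $Z_\alpha$ is the Fr\'echet extremal
process \cite{OS}. Lacaux and Samorodnitsky \cite{LS} explained this time
change. They constructed a stationary self-similar random sup measure $\W$
that extends $Z_\alpha(t^\beta)$, and proved that for $1/2<\beta<1$, with
the constants recalled below,
\begin{equation}\label{e:main}
b_n^{-1}M_n(|\BX|)\Rightarrow C_\alpha^{1/\alpha}\,\W .
\end{equation}

The proof in \cite{LS} has two parts. The first is a limit theorem for
Fr\'echet vectors. It uses the invariance principle in the
$J_1$-topology, almost sure continuity of a hitting functional,
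inclusion--exclusion, and upper and lower Riemann sums. The asymptotics of
$b_n$ and a reduction to indicator kernels are taken from \cite{OS}. The
second part passes to the stable sequence through a series representation
that depends on $n$, and controls two error terms by arguments from
\cite{S04} and \cite{OS}. Later work treats infinitely divisible
sequences and all $\beta$ \cite{SW}, random fields \cite{CS}, and
aggregated models \cite{W}. Those papers reach non-Fr\'echet limits, which
we do not consider. They rest on joint convergence of random closed sets
and their intersections, together with a truncation of the series.

Our purpose is to replace each of the two parts by a simpler argument. In
the first part we prove only the easy inequality: what the subordinator
hits, the rescaled chain asymptotically hits as well. This takes
finite-dimensional convergence and Fatou's lemma. The opposite inequality
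comes from applying the same bound to ``sum minus maximum'', since
stationarity gives the exact mass of the paths that hit a single interval.
In the second part we order the Poisson points separately at each time
$k$, rather than once for the whole time window. The comparison of the
stable and max-stable sequences then becomes one inequality for one real
random variable. We obtain Theorems 4.2 and 5.1 and Corollary 4.4 of
\cite{LS} in full, and use no result of \cite{LS,S04,OS,SW,CS,W}.

Several ingredients are borrowed. The construction of $\W$, the way its
invariance properties are read from the Poisson points, and the first
entrance decomposition are those of \cite{LS}. The shift invariance in
Proposition~\ref{p:range} is in \cite{LS} and belongs to the theory of
stationary regenerative sets \cite{FT}; we check it by a standard
potential measure argument. The principle that a single Poisson point
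dominates when $n/b_n^{2\alpha}\to0$ is due to \cite{S04}. The pairing of
stable and max-stable processes is studied in \cite{K,WS}, and the gain in
integrability from deleting a largest term is familiar from trimmed sums;
see, for example, \cite{Mori}. Upgrading a one-sided bound by matching
masses is the idea of Scheff\'e's lemma, and a related device is applied
to intersections of random sets in \cite[Section 2]{SW}.

Section~\ref{s:back} lists the classical facts we use, and
Section~\ref{s:chain} describes the model. The limit theorem for
Fr\'echet vectors is proved in Section~\ref{s:limit}, and \eqref{e:main}
in Section~\ref{s:SM}. Section~\ref{s:other} notes what the argument gives
for other stable sequences.

\section{Background}\label{s:back}

A sup measure on $[0,\infty)$ is a set function $m(B)=\sup_{t\in B}g(t)$
with $g:[0,\infty)\to[0,\infty]$ upper semicontinuous. The space SM of sup
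measures carries the metrizable sup vague topology: $m_n\to m$ when
$\liminf m_n(G)\ge m(G)$ for open $G$ and $\limsup m_n(K)\le m(K)$ for
compact $K$. Its Borel $\sigma$-field is generated by the evaluations on
open sets. For random sup measures, $\eta_n\Rightarrow\eta$ holds as soon
as
\begin{equation}\label{e:crit}
(\eta_n(I_1),\ldots,\eta_n(I_d))\Rightarrow(\eta(I_1),\ldots,\eta(I_d))
\end{equation}
for every finite family of bounded intervals that are open in
$[0,\infty)$; see \cite[Theorem 3.2]{OTV}.

For $\alpha>0$ let $\nu_\alpha(du)=\alpha u^{-\alpha-1}du$ on
$(0,\infty)$. Suppose that $(U_j,x_j)$ are the points of a Poisson random
measure with mean $\nu_\alpha\times\mu$, where $\mu$ is $\sigma$-finite.
For measurable $g_i\ge0$ and $\lambda_i>0$, the formula for Poisson void
probabilities gives
\begin{equation}\label{e:void}
\PP\Bigl(\sup_jU_jg_i(x_j)\le\lambda_i,\ i=1,\ldots,d\Bigr)
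=\exp\Bigl\{-\int\max_{i\le d}\lambda_i^{-\alpha}g_i^\alpha\,d\mu\Bigr\}.
\end{equation}
When $\mu$ is Lebesgue measure on $(0,\infty)$, the process
$Z_\alpha(t)=\sup\{U_j:x_j\le t\}$ is the Fr\'echet extremal process.

Let $(\Gamma_j)$ be the arrival times of a unit rate Poisson process. For
measurable $g\ge0$,
\begin{equation}\label{e:pairs}
\EE\sum_{i\ne j}g(\Gamma_i)g(\Gamma_j)
=\Bigl(\int_0^\infty g(s)\,ds\Bigr)^2;
\end{equation}
see \cite[Chapter 4]{LP}. Let $(\epsilon_j)$ be i.i.d.\ symmetric signs,
independent of $(\Gamma_j)$. For $0<\alpha<2$ put
$C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. The one-dimensional
LePage representation (\cite{LWZ}, \cite[Section 1.4]{ST}) states that
\begin{equation}\label{e:lepage}
\EE\exp\Bigl\{i\theta\,C_\alpha^{1/\alpha}
\sum_{j\ge1}\epsilon_j\Gamma_j^{-1/\alpha}\Bigr\}=e^{-|\theta|^\alpha},
\qquad\theta\in\mathbb R .
\end{equation}

Finally, for $0<\beta<1$ let $L$ be the right continuous subordinator with
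$\EE e^{-\theta L(t)}=e^{-t\theta^{1-\beta}}$. Suppose that $(S_j)$ is a
random walk with $S_0=0$ and positive steps whose tail is regularly
varying with index $\beta-1$. Then there are $a_n\to\infty$ such that
\begin{equation}\label{e:clt}
\bigl(S_{\lfloor a_nt\rfloor}/n,\ t\ge0\bigr)\Rightarrow(L(t),\ t\ge0)
\quad\text{in finite-dimensional distributions.}
\end{equation}
This is the one-dimensional stable limit theorem \cite[XIII.6]{F}, applied
to the independent increments of the walk.

\section{The Markov chain and its visits}\label{s:chain}

The setting is that of \cite{LS}. Take an irreducible null recurrent
Markov chain on a countable set $\mathbb S$, a state $i_0$, and the
invariant measure $(\pi_i)$ with $\pi_{i_0}=1$. Let $P_i$ be the law on
$E=\mathbb S^{\{0,1,\ldots\}}$ of the chain started at $i$, and put
$\mu=\sum_i\pi_iP_i$. The left shift $T$ preserves $\mu$. It is
conservative and ergodic \cite{HR}, so any set of positive measure is
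visited by $\mu$-almost every orbit. The restriction of $\mu$ to
$A=\{x:x_0=i_0\}$ is $P_{i_0}$.

Write $\varphi(x)=\min\{k\ge1:x_k=i_0\}$. The standing assumption is that
$q_k=P_{i_0}(\varphi\ge k)$ is regularly varying with index $\beta-1$, for
some $0<\beta<1$. By Karamata's theorem \cite[VIII.9]{F},
$w_n=q_1+\cdots+q_n\sim nq_n/\beta$. Thus $(w_n)$ is regularly varying
with index $\beta$, and
\begin{equation}\label{e:karamata}
nq_{\lceil nv\rceil}/w_n\to\beta v^{\beta-1}\qquad\text{for every }v>0.
\end{equation}
Splitting according to the last visit to $i_0$ in $\{1,\ldots,n\}$ gives
\begin{equation}\label{e:wn}
\mu(\varphi\le n)=\sum_{k=1}^nP_{i_0}(\varphi>n-k)=w_n .
\end{equation}
Hence $\mu(\varphi=l)=q_l$, and the Markov property yields
\begin{equation}\label{e:first}
\mu(\varphi=l,\ T^lx\in\cdot\,)=q_l\,P_{i_0}(\cdot),\qquad l\ge1 .
\end{equation}

Let $f\in L^\infty(\mu)$ be nonnegative, supported by $A$, and not almost
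everywhere zero. Put
\[
m_n(B;x)=\max_{k\ge1:\ k/n\in B}f(T^kx),\qquad
b_n=\Bigl(\int_E\max_{1\le k\le n}f(T^kx)^\alpha\,\mu(dx)\Bigr)^{1/\alpha}.
\]
For $0<\alpha<2$, the sequence in \eqref{e:main} is
\begin{equation}\label{e:X}
X_k=\int_Ef\circ T^k\,dM,\qquad k\ge1 .
\end{equation}
Here $M$ is an S$\alpha$S random measure with control measure $\mu$, so
that $\EE\exp\{i\int g\,dM\}=\exp\{-\|g\|_\alpha^\alpha\}$, where
$\|g\|_\alpha^\alpha=\int|g|^\alpha d\mu$. Multiplying $f$ by a positive
constant multiplies $m_n$, $b_n$ and $X_k$ by that constant. We therefore
assume from now on that $\|f\|_\infty=1$ and $0\le f\le\one_A$.

One observation lets us treat all such $f$ at once. Fix $0<\rho<1$ and work
under $P_{i_0}$. Since $\mu(f>\rho)>0$, the time
$\sigma=\min\{k\ge0:f\circ T^k>\rho\}$ is a.s.\ finite. Let
$0=S_0<S_1<\cdots$ be the times of the visits to $i_0$, a random walk to
which \eqref{e:clt} applies, and set
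\[
K_n(t)=S_{\lfloor a_nt\rfloor}+\sigma\circ T^{S_{\lfloor a_nt\rfloor}} .
\]
By the strong Markov property the second summand has the law of $\sigma$
for every $n$, so after division by $n$ it tends to zero in probability.
Consequently,
\begin{equation}\label{e:good}
f\circ T^{K_n(t)}>\rho\ \text{ a.s.}\qquad\text{and}\qquad
(K_n(t)/n,\ t\ge0)\Rightarrow(L(t),\ t\ge0),
\end{equation}
again in finite-dimensional distributions.

\section{The limiting random sup measure}\label{s:limit}

In this section $\alpha>0$ and $0<\beta<1$ are arbitrary. Let $R$ be the
closure of the range of $L$, and let $\mu_\beta(dv)=\beta v^{\beta-1}dv$
on $(0,\infty)$. Denote by $\kappa$ the product of $\mu_\beta$ and the law
of $L$, a $\sigma$-finite measure on pairs $(v,L)$. For open $G$, right
continuity of $L$ shows that
\begin{equation}\label{e:h}
h(G):=\one\bigl((v+R)\cap G\ne\varnothing\bigr)
=\sup_{t\ge0\text{ rational}}\one\bigl(v+L(t)\in G\bigr).
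\end{equation}
In particular, $v+R$ is a measurable function of $(v,L)$ with values in
the closed sets.

\begin{proposition}\label{p:range}
For every $r>0$, the sets $\bigl((v+R)\cap[r,\infty)\bigr)-r$ and $v+R$
have the same distribution under $\kappa$. Moreover,
\begin{equation}\label{e:single}
\int h\bigl((s,t)\bigr)\,d\kappa=(t-s)^\beta,\qquad0\le s<t<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Put $c=\Gamma(1+\beta)$. For $\theta>0$,
\[
\int_0^\infty e^{-\theta v}\mu_\beta(dv)=c\,\theta^{-\beta},\qquad
\EE\int_0^\infty e^{-\theta L(t)}dt=\theta^{\beta-1}.
\]
The product is $c/\theta$. By uniqueness of Laplace transforms, the
occupation measure $B\mapsto\int_0^\infty\kappa(v+L(t)\in B)\,dt$ is $c$
times Lebesgue measure.

Let $\tau=\inf\{t\ge0:v+L(t)\ge r\}$ and $D=v+L(\tau)-r\ge0$. For each
$v$, the process $L'=L(\tau+\cdot)-L(\tau)$ is a copy of $L$ independent
of $D$. Integrating $e^{-\theta(y-r)}\one(y\ge r)$ against the occupation
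measure, we find
\[
\frac c\theta=\int\!\!\int_0^\infty e^{-\theta(D+L'(t))}\,dt\,d\kappa
=\theta^{\beta-1}\int e^{-\theta D}\,d\kappa .
\]
So $D$ has distribution $\mu_\beta$, and $(D,L')$ has distribution
$\kappa$. Closing the range of $L$ adds only countably many points, and
$\kappa$-a.e.\ $r-v$ is not one of them, as $\mu_\beta$ has no atoms. In
that case $\bigl((v+R)\cap[r,\infty)\bigr)-r$ is the closed range of
$D+L'$, which proves the first claim. That claim reduces \eqref{e:single}
to $s=0$, where $h((0,t))=\one(v<t)$ because $\min R=0$.
\end{proof}

Let $(U_j,V_j,L_j)$ be the points of a Poisson random measure with mean
$\nu_\alpha\times\kappa$, and let $R_j$ be the closed range of $L_j$. The
random sup measure of \cite{LS} is
\begin{equation}\label{e:W}
\W(B)=\sup_jU_j\,\one\bigl((V_j+R_j)\cap B\ne\varnothing\bigr),\qquad
B\subseteq[0,\infty).
\end{equation}
Almost surely, for all $u,t>0$ only finitely many points have $U_j>u$ and
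$V_j\le t$. Hence $t\mapsto\W(\{t\})$ is upper semicontinuous, and $\W$ is
a random element of SM. The following statement contains
\cite[Theorem 4.2]{LS}; the intervals need not be disjoint.

\begin{theorem}\label{t:frechet}
Let $I_i=(t_i,t_i')$ with $0\le t_i<t_i'<\infty$, $i=1,\ldots,d$, and let
$Y^{(n)}$ be a Fr\'echet random vector with
\[
\PP\bigl(Y_i^{(n)}\le\lambda_i,\ i=1,\ldots,d\bigr)
=\exp\Bigl\{-\int_E\max_{i\le d}\lambda_i^{-\alpha}m_n(I_i;x)^\alpha\,
\mu(dx)\Bigr\},\qquad\lambda_i>0 .
\]
Then $b_n^\alpha\sim w_n$ and
$b_n^{-1}Y^{(n)}\Rightarrow(\W(I_1),\ldots,\W(I_d))$.
\end{theorem}

Before the proof we record the properties of the limit, which depend only
on Proposition~\ref{p:range}. They are Proposition 4.3 and Corollary 4.4
of \cite{LS}.

\begin{corollary}\label{c:W}
For all $r,a>0$ we have $\W(r+\cdot)\eqd\W$ and
$\W(a\,\cdot)\eqd a^{\beta/\alpha}\W$. Furthermore,
\[
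\bigl(\W((0,t]),\ t\ge0\bigr)\eqd\bigl(Z_\alpha(t^\beta),\ t\ge0\bigr).
\]
\end{corollary}

\begin{proof}
The pairs $(U_j,V_j+R_j)$ form a Poisson random measure. By
Proposition~\ref{p:range}, its mean is unchanged when each set is
restricted to $[r,\infty)$ and shifted by $-r$. This gives stationarity.
Self-similarity of $L$ gives $R/a\eqd R$, so dividing each set by $a$
multiplies the mean by $a^\beta$. Multiplying each $U_j$ by
$a^{\beta/\alpha}$ has the same effect, which gives the scaling relation.
Lastly, $\W((0,t])=\sup\{U_j:V_j^\beta\le t^\beta\}$, and
$v\mapsto v^\beta$ carries $\mu_\beta$ to Lebesgue measure.
\end{proof}

Theorem~\ref{t:frechet} will follow from a one-sided bound. For measurable
$\Phi:[0,1]^d\to[0,\infty)$ write
\[
\Lambda_n(\Phi)=\frac1{w_n}\int_E
\Phi\bigl((m_n(I_i;x))_{i\le d}\bigr)\,\mu(dx),
\qquad
\Lambda(\Phi)=\int\Phi\bigl((h(I_i))_{i\le d}\bigr)\,d\kappa .
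\]

\begin{proposition}\label{p:fatou}
If $\Phi\ge0$ is continuous and nondecreasing in each variable, then
\[
\liminf_{n\to\infty}\Lambda_n(\Phi)\ge\Lambda(\Phi).
\]
\end{proposition}

\begin{proof}
For $v>0$ put
\[
\xi_{n,v}(I)=\max\bigl\{f\circ T^k:\ k\ge0,\
(\lceil nv\rceil+k)/n\in I\bigr\},\qquad
e_n(v)=\int_E\Phi\bigl((\xi_{n,v}(I_i))_{i\le d}\bigr)\,dP_{i_0}.
\]
On $\{\varphi=\lceil nv\rceil\}$ we have
$m_n(I;\cdot)=\xi_{n,v}(I)\circ T^{\lceil nv\rceil}$. Each $l\ge1$ equals
$\lceil nv\rceil$ for $v$ in an interval of length $1/n$, so
\eqref{e:first} gives
\begin{equation}\label{e:decomp}
\Lambda_n(\Phi)=\int_0^\infty\frac{nq_{\lceil nv\rceil}}{w_n}\,e_n(v)\,dv .
\end{equation}

Fix $v>0$, $0<\rho<1$ and a nonempty finite set $F$ of nonnegative
rationals. Since the $I_i$ are open and $\Phi$ is nondecreasing, the
function
\[
\Psi(y)=\Phi\Bigl(\bigl(\rho\max_{t\in F}\one(y_t\in I_i)\bigr)_{i\le d}
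\Bigr),\qquad y\in\mathbb R^F,
\]
is lower semicontinuous. The two statements in \eqref{e:good} and the
portmanteau theorem give
\[
\liminf_ne_n(v)
\ge\liminf_n\int_E\Psi\Bigl(\Bigl(\frac{\lceil nv\rceil+K_n(t)}n
\Bigr)_{t\in F}\Bigr)\,dP_{i_0}
\ge\EE\,\Psi\bigl((v+L(t))_{t\in F}\bigr).
\]
Let $\rho\uparrow1$ and let $F$ increase to the set of all nonnegative
rationals. By \eqref{e:h} and monotone convergence,
$\liminf_ne_n(v)\ge\EE\,\Phi((h(I_i))_{i\le d})$, the expectation being
over $L$ with $v$ fixed. Now apply Fatou's lemma to \eqref{e:decomp},
using \eqref{e:karamata}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frechet}]
Fix $\lambda_1,\ldots,\lambda_d>0$ and let
\[
\Phi(y)=\max_{i\le d}\lambda_i^{-\alpha}y_i^\alpha,\qquad
\Sigma(y)=\sum_{i\le d}\lambda_i^{-\alpha}y_i^\alpha .
\]
Proposition~\ref{p:fatou} applies to $\Phi$. It also applies to
$\Sigma-\Phi$, because
\[
(\Sigma-\Phi)(y)=\min_{j\le d}\sum_{i\ne j}\lambda_i^{-\alpha}y_i^\alpha
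\]
is nonnegative, continuous and nondecreasing.

The integers in $nI_i$ are consecutive, and there are at most
$\lceil n|I_i|\rceil$ of them. Since $f\le\one_A$, the invariance of $\mu$
and \eqref{e:wn} give
$\int m_n(I_i;x)^\alpha\mu(dx)\le w_{\lceil n|I_i|\rceil}$. By regular
variation and \eqref{e:single},
\[
\limsup_n\Lambda_n(\Sigma)\le\sum_{i\le d}\lambda_i^{-\alpha}|I_i|^\beta
=\Lambda(\Sigma)<\infty .
\]
Therefore
\[
\limsup_n\Lambda_n(\Phi)
\le\limsup_n\Lambda_n(\Sigma)-\liminf_n\Lambda_n(\Sigma-\Phi)
\le\Lambda(\Sigma)-\Lambda(\Sigma-\Phi)=\Lambda(\Phi),
\]
and so $\Lambda_n(\Phi)\to\Lambda(\Phi)$. For $d=1$, $I_1=(0,1)$ and
$\lambda_1=1$ this says that $b_{n-1}^\alpha/w_n\to1$, whence
$b_n^\alpha\sim w_{n+1}\sim w_n$. In general, then,
\[
\PP\bigl(b_n^{-1}Y_i^{(n)}\le\lambda_i,\ i=1,\ldots,d\bigr)
=\exp\{-w_nb_n^{-\alpha}\Lambda_n(\Phi)\}\to\exp\{-\Lambda(\Phi)\}.
\]
By \eqref{e:void} and \eqref{e:W}, the limit is
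$\PP(\W(I_i)\le\lambda_i,\ i=1,\ldots,d)$.
\end{proof}

\section{Convergence of the stable maxima}\label{s:SM}

We come to the main theorem, \cite[Theorem 5.1]{LS}.

\begin{theorem}\label{t:main}
Let $0<\alpha<2$ and $1/2<\beta<1$, and let $\BX$ be the sequence
\eqref{e:X}. Then
\[
b_n^{-1}M_n(|\BX|)\Rightarrow C_\alpha^{1/\alpha}\,\W
\]
in SM with the sup vague topology.
\end{theorem}

The link to Theorem~\ref{t:frechet} is a coupling that makes no use of the
Markov chain.

\begin{proposition}\label{p:couple}
Let $0<\alpha<2$, let $\mu$ be a nonzero $\sigma$-finite measure, and let
$(U_j,x_j)$ be the points of a Poisson random measure with mean
$\nu_\alpha\times\mu$. Let $(\epsilon_j)$ be i.i.d.\ symmetric signs
independent of these points. For $g\in L^\alpha(\mu)$ put
\[
J(g)=\sum_j\epsilon_jU_jg(x_j),\qquad J^*(g)=\sup_jU_j|g(x_j)| .
\]
The series converges a.s., the family $(C_\alpha^{1/\alpha}J(g))_g$ has
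the finite-dimensional distributions of $(\int g\,dM)_g$, and
\begin{equation}\label{e:couple}
\PP\Bigl(\bigl|\,|J(g)|-J^*(g)\bigr|>u\Bigr)
\le\frac{12}{(2-\alpha)^2}\,\|g\|_\alpha^{2\alpha}\,u^{-2\alpha},
\qquad u>0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\|g\|_\alpha=1$. The nonzero numbers among the
$U_j|g(x_j)|$ form a Poisson random measure with mean $\nu_\alpha$. In
decreasing order they are therefore $\Gamma_j^{-1/\alpha}$, $j\ge1$, for
a unit rate Poisson process $(\Gamma_j)$ that depends on $g$. They are
square summable, since $\Gamma_j\sim j$ and $\alpha<2$. Conditionally on
the points, $J(g)$ thus converges a.s.\ and in $L^2$, and as an orthogonal
series it has the same $L^2$ sum in any order. Reordering the signs and
absorbing into them the signs of the $g(x_j)$ leaves them conditionally
i.i.d.\ and symmetric. Hence
\begin{equation}\label{e:joint}
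\bigl(J(g),J^*(g)\bigr)\eqd\|g\|_\alpha
\Bigl(\sum_{j\ge1}\epsilon_j\Gamma_j^{-1/\alpha},\ \Gamma_1^{-1/\alpha}\Bigr),
\end{equation}
and by homogeneity this holds for every $g\in L^\alpha(\mu)$. By
\eqref{e:lepage}, $C_\alpha^{1/\alpha}J(g)\eqd\int g\,dM$. Both sides are
a.s.\ linear in $g$, so the joint distributions agree as well.

By \eqref{e:joint} and the triangle inequality, \eqref{e:couple} reduces
to
\begin{equation}\label{e:trim}
\PP\Bigl(\Bigl|\sum_{j\ge2}\epsilon_j\Gamma_j^{-1/\alpha}\Bigr|>u\Bigr)
\le\frac{12}{(2-\alpha)^2}\,u^{-2\alpha}.
\end{equation}
Put $y_j=\min(1,u^{-2}\Gamma_j^{-2/\alpha})$, so that
$y_1\ge y_2\ge\cdots$. We claim that
\[
\PP\Bigl(\Bigl|\sum_{j\ge2}\epsilon_j\Gamma_j^{-1/\alpha}\Bigr|>u
\Bigm|(\Gamma_j)\Bigr)
\le3\Bigl(\sum_{j\ge2}y_j\Bigr)^2
\le3\sum_{i,j\ge1,\ i\ne j}y_iy_j .
\]
The first inequality is trivial if $y_2=1$. If $y_2<1$, then
$y_j=u^{-2}\Gamma_j^{-2/\alpha}$ for all $j\ge2$, and it is Markov's
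inequality combined with $\EE(\sum c_j\epsilon_j)^4\le3(\sum c_j^2)^2$.
For the second inequality, expand the square and bound each diagonal term
$y_j^2$ by $y_1y_j$. Taking expectations and using \eqref{e:pairs} gives
\eqref{e:trim}, because
\[
\int_0^\infty\min(1,u^{-2}s^{-2/\alpha})\,ds=\frac{2u^{-\alpha}}{2-\alpha}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We check \eqref{e:crit}. Both $M_n(|\BX|)$ and $\W$ vanish on $\{0\}$, so
it suffices to consider intervals $I_1,\ldots,I_d$ as in
Theorem~\ref{t:frechet}. Choose $N$ such that they all lie in $(0,N)$.

By Proposition~\ref{p:couple} we may take
$X_k=C_\alpha^{1/\alpha}J(f\circ T^k)$. Set
\[
Y_i^{(n)}=\max_{k:\ k/n\in I_i}J^*(f\circ T^k)=\sup_jU_j\,m_n(I_i;x_j).
\]
By \eqref{e:void}, this vector has the law prescribed in
Theorem~\ref{t:frechet}, so
$b_n^{-1}Y^{(n)}\Rightarrow(\W(I_i))_{i\le d}$. We have
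$\|f\circ T^k\|_\alpha\le1$ for every $k$. Summing \eqref{e:couple} over
$1\le k\le Nn$ shows that for each $\delta>0$,
\begin{equation}\label{e:union}
\PP\Bigl(\max_{i\le d}\bigl|C_\alpha^{-1/\alpha}M_n(|\BX|)(I_i)-Y_i^{(n)}
\bigr|>\delta b_n\Bigr)
\le\frac{12N}{(2-\alpha)^2\delta^{2\alpha}}\cdot\frac n{b_n^{2\alpha}} .
\end{equation}
The sequence $b_n^{2\alpha}\sim w_n^2$ is regularly varying with index
$2\beta>1$, so the right side tends to zero. Slutsky's lemma completes the
proof.
\end{proof}

\section{Other stable sequences}\label{s:other}

The assumption $\beta>1/2$ was used only to make the right side of
\eqref{e:union} vanish. The same proof therefore works for $\beta=1/2$
whenever $w_n/\sqrt n\to\infty$.

Proposition~\ref{p:couple} also applies to any sequence
$X_k=\int f_k\,dM$ with $\sup_k\|f_k\|_\alpha<\infty$, stationary or not.
In that coupling the union bound gives
\[
\max_{k\le n}\bigl|\,|X_k|-C_\alpha^{1/\alpha}J^*(f_k)\bigr|
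=O_{\PP}\bigl(n^{1/(2\alpha)}\bigr).
\]
Let $b_n^\alpha=\int\max_{k\le n}|f_k|^\alpha d\mu$ and suppose that
$n/b_n^{2\alpha}\to0$. By \eqref{e:void},
$b_n^{-1}\max_{k\le n}J^*(f_k)$ has exactly the law of $Z_\alpha(1)$, and
so $b_n^{-1}\max_{k\le n}|X_k|\Rightarrow C_\alpha^{1/\alpha}Z_\alpha(1)$.
For stationary sequences this recovers the Fr\'echet limit obtained under
that growth condition in \cite{S04}.

\begin{thebibliography}{99}

\bibitem{CS} Chen, Z. and Samorodnitsky, G. (2020). Extreme value theory
for long-range-dependent stable random fields. \emph{J. Theoret. Probab.}
\textbf{33}. arXiv:1810.07033.

\bibitem{F} Feller, W. (1971). \emph{An Introduction to Probability Theory
and Its Applications}, Vol.~II, 2nd ed. New York: Wiley.

\bibitem{FT} Fitzsimmons, P.J. and Taksar, M. (1988). Stationary
regenerative sets and subordinators. \emph{Ann. Probab.} \textbf{16}
1299--1305.

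\bibitem{HR} Harris, T.E. and Robbins, H. (1953). Ergodic theory of Markov
chains admitting an infinite invariant measure. \emph{Proc. Natl. Acad.
Sci. USA} \textbf{39} 860--864.

\bibitem{K} Kabluchko, Z. (2009). Spectral representations of sum- and
max-stable processes. \emph{Extremes} \textbf{12} 401--424.

\bibitem{LS} Lacaux, C. and Samorodnitsky, G. (2016). Time-changed
extremal process as a random sup measure. \emph{Bernoulli} \textbf{22}
1979--2000. arXiv:1410.2491.

\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the
Poisson Process}. Cambridge: Cambridge Univ. Press.

\bibitem{LWZ} LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence
to a stable distribution via order statistics. \emph{Ann. Probab.}
\textbf{9} 624--632.

\bibitem{Mori} Mori, T. (1976). The strong law of large numbers when
extreme terms are excluded from sums. \emph{Z. Wahrsch. Verw. Gebiete}
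\textbf{36} 189--194.

\bibitem{OTV} O'Brien, G.L., Torfs, P.J.J.F. and Vervaat, W. (1990).
Stationary self-similar extremal processes. \emph{Probab. Theory Related
Fields} \textbf{87} 97--119.

\bibitem{OS} Owada, T. and Samorodnitsky, G. (2015). Maxima of long memory
stationary symmetric $\alpha$-stable processes, and self-similar processes
with stationary max-increments. \emph{Bernoulli} \textbf{21} 1575--1599.

\bibitem{S04} Samorodnitsky, G. (2004). Extreme value theory, ergodic
theory and the boundary between short memory and long memory for
stationary stable processes. \emph{Ann. Probab.} \textbf{32} 1438--1468.

\bibitem{ST} Samorodnitsky, G. and Taqqu, M.S. (1994). \emph{Stable
Non-Gaussian Random Processes}. New York: Chapman \& Hall.

\bibitem{SW} Samorodnitsky, G. and Wang, Y. (2019). Extremal theory for
long range dependent infinitely divisible processes. \emph{Ann. Probab.}
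\textbf{47} 2529--2562. arXiv:1703.07496.

\bibitem{W} Wang, Y. (2022). Choquet random sup-measures with
aggregations. \emph{Extremes} \textbf{25}. arXiv:2005.13383.

\bibitem{WS} Wang, Y. and Stoev, S.A. (2010). On the association of sum-
and max-stable processes. \emph{Statist. Probab. Lett.} \textbf{80}
480--488. arXiv:0910.2069.

\end{thebibliography}
\end{document}
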